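\documentclass[11pt]{article}

\usepackage[hidelinks]{hyperref}
\usepackage[algo2e,ruled]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\GS}{\mathrm{GS}}
\newcommand{\Adv}{\mathrm{Adv}}

\begin{document}
\title{Coalitional Permutation Manipulations:\\ A Faster Algorithm and the Role of Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a coalition of $k$ women who permute their complete preference lists in the men-proposing Gale-Shapley algorithm with $n$ men and $n$ women. Shen, Deng and Tang showed how to find, in $O(n^6)$ time, a manipulation that is Pareto-optimal among those that preserve stability. We reduce the running time to $O(kn^2+k^3n)$. This is $O(n^4)$ for every coalition, and linear in the input size for coalitions of bounded size. The strategy profile we find is inconspicuous and forms a coalition-proof Nash equilibrium. We also test a given outcome for Pareto-optimality in $O(kn^2)$ time, and show that this test is as hard as triangle detection. Finally, we prove that the restriction to stable outcomes cannot be removed unless $\mathrm{P}=\mathrm{NP}$. Without it, finding any Pareto-optimal manipulation is NP-hard, and deciding whether the coalition can improve on truth-telling at all is NP-complete.
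\end{abstract}

\section{Introduction}

Many two-sided markets, including college admissions, school choice and the assignment of residents to hospitals, are cleared by the algorithm of Gale and Shapley~\cite{GS62}. In the traditional language there are $n$ men and $n$ women, and everyone ranks the other side. Men propose in order of preference, and each woman holds the best proposal she has seen. After at most $n^2$ proposals the matching is stable: no man and woman would both leave their partners for each other.

Among all stable matchings, this one is the best for every man and the worst for every woman. A man cannot gain by misreporting his list~\cite{DF81,Roth82}, but a woman sometimes can. If women may declare men unacceptable, then together they can force their best stable matching~\cite{GSo85}. The situation is more delicate when a woman can only reorder her list.

\subsection{Motivations}

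Gusfield and Irving~\cite{GI89} asked what such permutation manipulations can achieve. Shen, Deng and Tang~\cite{SDT21} studied the question for an arbitrary coalition $L$ of women. Their example was the leagues of Chinese universities, which could promote applicants through joint exams but could not strike anyone from their lists. Let $S_L$ be the set of matchings that $L$ can induce and that are stable under the true preferences. The main theorem of~\cite{SDT21} is an $O(n^6)$ algorithm that finds a matching which is Pareto-optimal for $L$ within $S_L$.

That theorem raises two questions. The first concerns its running time, which to our knowledge has not been improved, although the input has size only $\Theta(n^2)$. The second concerns its hypothesis. A coalition that can make binding agreements has no reason to insist on stability, and would like an outcome that is Pareto-optimal among \emph{all} the matchings it can induce.

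\subsection{Results}

Let $k=|L|$. We find an $S_L$-Pareto-optimal strategy profile in $O(kn^2+k^3n)$ time (Theorem~\ref{thm:main}). The bound is $O(n^4)$ for all $k$, and $O(kn^2)$ for $k\le\sqrt n$. For bounded $k$ it is $O(n^2)$, the time needed to find any stable matching~\cite{NH90}. For $k=1$ it improves the $O(n^3)$ algorithm of Teo, Sethuraman and Tan~\cite{TST01} for the best manipulation of a single woman (Corollary~\ref{cor:single}). The main new point is that $k$ rounds suffice, in each of which every manipulator solves one bottleneck path problem.

As in~\cite{SDT21}, each manipulator promotes at most one man, and the profile is a Nash equilibrium. We show that it is even coalition-proof (Theorem~\ref{thm:cp}).

One round of the algorithm tests a given matching for $S_L$-Pareto-optimality in $O(kn^2)$ time (Theorem~\ref{thm:test}). Triangle detection reduces both to this test and to the search problem (Theorem~\ref{thm:triangle}). Under the Boolean matrix multiplication conjecture, the cubic worst-case bound for the test is therefore essentially optimal among combinatorial algorithms. For the search problem with $k=\Theta(n)$, we do not close the gap between $n^3$ and $n^4$.

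The second question has a negative answer unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:hard}). It is NP-hard to find any profile that is Pareto-optimal among all profiles, even if some manipulators may end up worse off than under truth-telling. It is also NP-complete to decide whether some profile makes one manipulator better off and none worse off. In~\cite{SDT21}, weak improvements are easy to find and improvements that are strict for everyone are hard. Our result shows that the easy side of this contrast depends on stability.

\subsection{Additional Related Works}

Kobayashi and Matsui~\cite{KM09,KM10} introduced suitor graphs to decide whether women can induce a given matching. They gave a polynomial algorithm for the case where every manipulator has a prescribed partner. Trying all $n^k$ prescriptions therefore solves the unrestricted problem for constant $k$. They also proved NP-completeness when all women may lie and only some partners are prescribed. That problem involves no true preferences of the women and no notion of Pareto-optimality.

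We use the suitor graph in the form given in~\cite{SDT21}. From the same paper we take the inconspicuous profiles, and the idea of climbing the lattice by small steps that are certified by reachability. Vaish and Garg~\cite{VG17} studied stability and inconspicuousness for one manipulator. Gupta, Iwama and Miyazaki~\cite{GIM15} extended the cubic procedure of~\cite{TST01} to all attainable partners. Klaus and Klijn~\cite{KK16} showed that with complete lists the women need not have a best equilibrium outcome, in contrast to the case of incomplete lists~\cite{STD18}. Hosseini, Umar and Vaish~\cite{HUV22} considered manipulations in which men act as accomplices.

\section{Preliminaries}\label{sec:pre}

Let $M$ be the set of men and $W$ the set of women, with $|M|=|W|=n$. All lists are strict and complete, and all matchings are perfect. We write $P$ for the true profile, $\succ_x$ for the true order of agent $x$, and $\mu(x)$ for the partner of $x$ in $\mu$. A pair $(m,w)$ \emph{blocks} $\mu$ if $w\succ_m\mu(m)$ and $m\succ_w\mu(w)$. Let $S$ be the set of \emph{stable} matchings, those with no blocking pair. Stability refers to $P$ unless another profile is named.

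The manipulators form a set $L\subseteq W$ of size $k\ge1$, and $N=W\setminus L$. A \emph{strategy profile} $Q$ assigns a complete list to each manipulator, while everyone else reports truthfully. It \emph{induces} the matching $\GS(Q)$ returned by the men-proposing algorithm. Let $A_L$ be the set of all induced matchings, and let $S_L=A_L\cap S$. A profile is \emph{inconspicuous} if each manipulator moves at most one man up in her true list.

Write $\mu\le\nu$ if $\nu(w)\succeq_w\mu(w)$ for all $w\in W$, and $\mu\le_L\nu$ if this holds for all $w\in L$.

\begin{definition}[Pareto-optimality]
A matching $\nu$ dominates $\mu$ if $\mu\le_L\nu$ and $\nu(w)\ne\mu(w)$ for some $w\in L$. For $X\in\{S_L,A_L\}$, a matching is $X$-Pareto-optimal if it lies in $X$ and no member of $X$ dominates it. A profile is $X$-Pareto-optimal if its induced matching is.
\end{definition}

We use the following standard facts~\cite{GI89}. The matching $\GS(Q)$ does not depend on the order of proposals and is computed in $O(n^2)$ time. With respect to the reported lists, it is the best stable matching for every man and the worst for every woman. For $\mu,\nu\in S$, we have $\mu\le\nu$ if and only if every man weakly prefers $\mu$. The order $\le$ makes $S$ a lattice with least element $\GS(P)$. The join $\mu\vee\nu$ gives every woman the better and every man the worse of their two partners, and the meet $\mu\wedge\nu$ does the opposite.

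The lemmas of this section are known in substance. Appendix~\ref{app:pre} proves them in the form we need.

\subsection{Modified Suitor Graph}

The \emph{suitors} of a woman $v$ in $\mu$ are the men in $\delta_\mu(v)=\{m : v\succ_m\mu(m)\}$. Let $\beta_\mu(v)$ be her true favorite among them. If she has none, put $\beta_\mu(v)=\bot$, a symbol ranked below every man. For $\mu,\nu\in S$,
\begin{equation}\label{eq:union}
\delta_{\mu\vee\nu}(v)=\delta_\mu(v)\cup\delta_\nu(v).
\end{equation}
Hence $\beta_{\mu\vee\nu}(v)$ is the better of $\beta_\mu(v)$ and $\beta_\nu(v)$, and $\mu\le\nu$ implies $\delta_\mu(v)\subseteq\delta_\nu(v)$.

The following is the graph of~\cite{SDT21} with each matched pair contracted to one vertex.

\begin{definition}[Modified suitor graph]
The directed graph $G(\mu)$ has vertex set $W\cup\{s\}$ and the following edges, for $u,v\in W$:
\begin{enumerate}
\item $(s,v)$, if $v$ has no suitor;
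\item $(u,v)$, if $v\in L$ and $\mu(u)\in\delta_\mu(v)$;
\item $(u,v)$, if $v\in N$ and $\mu(u)=\beta_\mu(v)$.
\end{enumerate}
\end{definition}

A profile $Q$ selects a subgraph $H_Q(\mu)$ of $G(\mu)$ with exactly one edge into each woman. The edge comes from $s$ if she has no suitor. Otherwise it comes from the partner of the suitor who is highest in her reported list.

\begin{lemma}\label{lem:cycle}
Let $\mu$ be stable under $Q$.
\begin{enumerate}
\item If $Z$ is a cycle of $H_Q(\mu)$, let $\mu^Z$ be obtained by matching $v$ with $\mu(u)$ for each edge $(u,v)$ of $Z$. Then $\mu^Z$ is stable under $Q$, and the men who move are strictly better off.
\item $\mu=\GS(Q)$ if and only if $H_Q(\mu)$ has no cycle.
\end{enumerate}
\end{lemma}

\begin{lemma}[\cite{KM09,KM10,SDT21}]\label{lem:char}
A matching $\mu\in S$ lies in $S_L$ if and only if every woman is reachable from $s$ in $G(\mu)$. In that case one can compute in $O(n^2)$ time an inconspicuous profile $Q$ such that:
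\begin{enumerate}
\item $\GS(Q)=\mu$;
\item the reported and true lists of each woman $w$ coincide from the top down to $\mu(w)$;
\item the matchings stable under $Q$ are exactly the $\nu\in S$ with $\nu\ge\mu$.
\end{enumerate}
\end{lemma}

We call such a $Q$ a \emph{canonical profile} for $\mu$.

\subsection{The Stable Partners of One Woman}

Let $p_w^0\prec_w\dots\prec_w p_w^{T_w}$ be the partners of $w$ in stable matchings, so $T_w<n$. Let $\lambda_w^t$ be the meet of all $\nu\in S$ with $\nu(w)\succeq_w p_w^t$. Then $\lambda_w^t(w)=p_w^t$, the sequence $\lambda_w^t$ increases with $t$, and $\lambda_w^0=\GS(P)$. For $\nu\in S$,
\begin{equation}\label{eq:least}
\nu\ge\lambda_w^t\iff\nu(w)\succeq_w p_w^t.
\end{equation}
The breakmarriage operation of McVitie and Wilson~\cite{MW71} produces this sequence.

\begin{lemma}\label{lem:chain}
For a fixed woman $w$, the values $\lambda_w^t(v)$ and $\beta_{\lambda_w^t}(v)$ for all $t\le T_w$ and $v\in W$ can be computed in $O(n^2)$ total time.
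\end{lemma}

\section{$S_L$-Pareto-optimal Strategy Profiles}\label{sec:pareto}

This section establishes two results.

\begin{theorem}\label{thm:main}
Given $P$ and $L$, Algorithm~\ref{alg:main} computes an inconspicuous $S_L$-Pareto-optimal strategy profile in $O(kn^2+k^3n)$ time. If it is started from any matching in $S_L$, the induced matching is at least as good as that one for every woman.
\end{theorem}

\begin{theorem}\label{thm:test}
Whether a given matching in $S_L$ is $S_L$-Pareto-optimal can be decided in $O(kn^2)$ time.
\end{theorem}

The proofs of the lemmas in this section are in Appendix~\ref{app:pareto}.

\subsection{Paths in the Suitor Graph}

A path of $G(\nu)$ is already present lower in the lattice, as soon as the manipulators inside it have reached their partners in $\nu$. The \emph{interior} of a path consists of its vertices other than the two ends.

\begin{lemma}\label{lem:inherit}
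Let $\mu\le\nu$ be stable matchings.
\begin{enumerate}
\item Let $(u,v)$ be an edge of $G(\nu)$ with $u=s$ or $\mu(u)=\nu(u)$. Then it is an edge of $G(\mu)$. If $v\in N$, then also $\mu(v)=\nu(v)$.
\item Let $\pi$ be a path from $s$ to $v$ in $G(\nu)$, and suppose $\mu$ and $\nu$ agree on the manipulators in its interior. Then $\pi$ is a path in $G(\mu)$. The two matchings agree on its whole interior, and on $v$ if $v\in N$.
\end{enumerate}
\end{lemma}

One consequence is that a comparison on $L$ extends to all women.

\begin{lemma}\label{lem:order}
If $\mu\in S_L$, $\nu\in S$ and $\mu\le_L\nu$, then $\mu\le\nu$.
\end{lemma}

When we raise one manipulator, only her own reachability needs checking. The next lemma is the counterpart of the criterion for closed sets of rotations in~\cite{SDT21}.

\begin{lemma}\label{lem:local}
Let $\mu\in S_L$, $w\in L$ and $\nu=\mu\vee\lambda_w^t$. If $w$ is reachable from $s$ in $G(\nu)$, then $\nu\in S_L$.
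\end{lemma}

\subsection{Our Algorithm}

The basic step raises one manipulator as far as possible while leaving some path to her undisturbed.

\begin{definition}[Advance]
Let $\mu\in S_L$ and $w\in L$, and put $\nu_t=\mu\vee\lambda_w^t$ for $0\le t\le T_w$. The level $t$ is safe if $G(\nu_t)$ has a path from $s$ to $w$ on whose interior $\nu_t$ agrees with $\mu$. Define $\Adv(\mu,w)=\nu_{t^*}$, where $t^*$ is the largest safe level.
\end{definition}

Since $\nu_0=\mu$, level $0$ is safe by Lemma~\ref{lem:char}. By Lemma~\ref{lem:local}, $\Adv(\mu,w)$ lies in $S_L$, and clearly $\Adv(\mu,w)\ge\mu$.

\begin{algorithm2e}
\caption{Find an inconspicuous $S_L$-Pareto-optimal profile}\label{alg:main}
$\mu\leftarrow\GS(P)$, or any given matching in $S_L$\;
Compute $\lambda_w^0,\dots,\lambda_w^{T_w}$ for every $w\in L$\;
\For{round $i=1,\dots,k$}{
  \For{$w\in L$, in any order}{
    $\mu\leftarrow\Adv(\mu,w)$\;
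  }
}
\Return{a canonical profile for $\mu$}\;
\end{algorithm2e}

\subsubsection{Correctness of Algorithm~\ref{alg:main}}

A manipulator who is stuck in one round may move again later, because another advance can create a new path to her. The following lemma limits how long this goes on.

\begin{lemma}\label{lem:progress}
Let $\mu\le\nu$ be matchings in $S_L$, and let $w\in L$. Suppose $G(\nu)$ has a path from $s$ to $w$ such that $\mu$ and $\nu$ agree on the manipulators in its interior. Then $\Adv(\mu,w)$ gives $w$ a partner at least as good as $\nu(w)$.
\end{lemma}

We now count rounds as in the Bellman-Ford algorithm. The current matching always lies in $S_L$ and only increases. Let $\mu^*$ be its final value, and let $\nu\in S_L$ satisfy $\mu^*\le_L\nu$. By Lemma~\ref{lem:order}, $\mu^*\le\nu$, so every matching in the run is at most $\nu$.

Fix a spanning tree of $G(\nu)$ directed away from $s$. The \emph{depth} of $w\in L$ is the number of manipulators on the tree path from $s$ to $w$, including $w$. It lies between $1$ and $k$. We claim that from the end of round $i$ on, every manipulator $w$ of depth at most $i$ is matched with $\nu(w)$. This is vacuous for $i=0$. If $w$ has depth $i\ge1$, then by induction the manipulators in the interior of her tree path have their $\nu$-partners throughout round $i$. By Lemma~\ref{lem:progress}, her advance in that round gives her a partner at least as good as $\nu(w)$. The current matching increases and never exceeds $\nu$, so she gets exactly $\nu(w)$ and keeps him.

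Taking $i=k$ shows that $\mu^*$ and $\nu$ agree on $L$. Thus $\mu^*$ is $S_L$-Pareto-optimal.

\subsubsection{Complexity of Algorithm~\ref{alg:main}}

The graph $G(\mu)$ has $O(kn)$ edges. As the level of $w$ rises, each edge remains usable up to a threshold that can be read from a precomputed table. An advance is thus a bottleneck path computation.

\begin{lemma}\label{lem:time}
After $O(kn^2)$ preprocessing, the following takes $O(kn)$ time. Given $\mu\in S_L$, the array $\beta_\mu$ and $w\in L$, compute $\mu'=\Adv(\mu,w)$ and the array $\beta_{\mu'}$.
\end{lemma}

The algorithm makes $k^2$ advances. The initial array $\beta_\mu$ and the final profile take $O(n^2)$ time. The total is $O(kn^2+k^3n)$, which completes the proof of Theorem~\ref{thm:main}.

\subsection{Algorithmic Characterization}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
We show that $\mu\in S_L$ is $S_L$-Pareto-optimal if and only if $\Adv(\mu,w)=\mu$ for every $w\in L$. By Lemma~\ref{lem:time}, this condition can be checked in $O(kn^2+k^2n)=O(kn^2)$ time.

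If $\Adv(\mu,w)=\mu\vee\lambda_w^t$ differs from $\mu$, then $p_w^t\succ_w\mu(w)$ by~\eqref{eq:least}. So $\Adv(\mu,w)$ dominates $\mu$. Conversely, suppose $\nu\in S_L$ dominates $\mu$. Then $\mu\le\nu$ by Lemma~\ref{lem:order}. In $G(\nu)$, take a shortest path from $s$ to a manipulator $w$ with $\mu(w)\ne\nu(w)$. Lemma~\ref{lem:progress} applies to this path and gives $\Adv(\mu,w)\ne\mu$.
\end{proof}

\section{Incentive Properties}\label{sec:incentive}

The manipulators play a game in which each reports a list and judges the induced matching by her true order. We use the coalition-proof equilibria of Bernheim, Peleg and Whinston~\cite{BPW87}, which are defined recursively. With one player, they are the best responses. With more players, a profile is \emph{self-enforcing} if its restriction to each proper subset of the players is coalition-proof when the other reports are held fixed. It is \emph{coalition-proof} if it is self-enforcing and no other self-enforcing profile is strictly better for all players.

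We need the sisterhood theorem of Gonczarowski and Friedgut~\cite{GF13}. It says that if some women change their lists and none of them is worse off according to her original list, then no woman is worse off according to her original list.

\begin{theorem}\label{thm:cp}
Let $Q$ be a canonical profile for an $S_L$-Pareto-optimal matching $\mu$. Let $Q'$ differ from $Q$ only on a set $K\subseteq L$. Suppose $\GS(Q')$ is at least as good as $\mu$ for all members of $K$ and better for one. Then some member of $K$ gains by deviating alone from $Q'$. Consequently, $Q$ is a coalition-proof Nash equilibrium.
\end{theorem}

\begin{proof}
Let $\nu=\GS(Q')$. By Lemma~\ref{lem:char}(2), a woman $w$ ranks a man at least as high as $\mu(w)$ under $Q$ if and only if she does so under $P$. The sisterhood theorem, with $Q$ as the original profile, therefore gives $\nu\ge\mu$. So $\nu$ dominates $\mu$ and lies in $A_L$, and hence it is not stable.

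Let $(m,w)$ block $\nu$, so that $m\succ_w\nu(w)\succeq_w\mu(w)$. If $w\notin K$, then her list in $Q'$ is truthful down to $\mu(w)$, and the pair would block $\nu$ under $Q'$. Thus $w\in K$. Since $w\succ_m\nu(m)$, the man $m$ proposes to $w$ in the run on $Q'$. If she moves him to the top of her list, the run is unchanged until that proposal, and then she keeps him. This is a profitable deviation.

For the last statement, we show by induction on $|K|$ that $Q$ restricted to $K$ is coalition-proof when the others play $Q$. If $K=\{w\}$ and $w$ could gain, we could apply the first part to her best response and obtain a still better one. If $|K|>1$, the restriction is self-enforcing by induction. Every self-enforcing profile is a Nash equilibrium among the members of $K$, so by the first part none is better than $Q$ for all of them.
\end{proof}

Taking $L=\{w\}$ in Theorems~\ref{thm:main} and~\ref{thm:cp} gives the following.

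\begin{corollary}\label{cor:single}
When all other lists are fixed, a best list for one woman among all $n!$ permutations can be computed in $O(n^2)$ time.
\end{corollary}

\section{A Lower Bound from Triangle Detection}\label{sec:triangle}

For large coalitions, a quadratic running time is unlikely to be attainable by methods like ours.

\begin{theorem}\label{thm:triangle}
Given a graph $\Gamma=(V,E)$ without isolated vertices, one can construct in $O(|V|^2)$ time an instance with $n=4|V|$ and $k=2|V|$ such that truth-telling is $S_L$-Pareto-optimal if and only if $\Gamma$ has no triangle. If $\Gamma$ has no triangle, then $S_L=\{\GS(P)\}$.
\end{theorem}

The proof is in Appendix~\ref{app:triangle}. By the theorem, $\Gamma$ has a triangle exactly when an $S_L$-Pareto-optimal matching differs from $\GS(P)$. So an $O(n^c)$ algorithm with $c\ge2$, for either the test or the search problem, detects triangles in $O(|V|^c)$ time.

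The Boolean matrix multiplication conjecture is equivalent to the statement that no combinatorial algorithm detects triangles in $O(|V|^{3-\varepsilon})$ time for any $\varepsilon>0$~\cite{VW18}; see~\cite{CLW26} for recent subpolynomial savings. Here ``combinatorial'' has its usual informal meaning, which excludes fast matrix multiplication. Under this conjecture, the exponent in the $O(n^3)$ worst-case bound of Theorem~\ref{thm:test} is optimal for such algorithms.

\section{Unstable Outcomes}\label{sec:unstable}

We now allow the coalition to induce any matching in $A_L$.

\begin{theorem}\label{thm:hard}
Let $P$ and $L$ be given as input.
\begin{enumerate}
\item It is NP-complete to decide whether some matching in $A_L$ dominates $\GS(P)$.
\item It is NP-hard to compute an $A_L$-Pareto-optimal strategy profile.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:hard}. We build a gadget in which a chain of rejections chooses a truth assignment and then checks it. One manipulator starts the chain, and she obtains a top partner only if the check succeeds.

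A single gadget does not give the second statement, because a failed check may still be Pareto-optimal thanks to the women who gained along the way. We therefore use two copies, arranged so that a success in either copy starts the other. If the formula is satisfiable, every failed outcome is then dominated: the coalition first succeeds in the other copy, and then replays the failure.

\section{Conclusion}

A coalition of $k$ women can find a Pareto-optimal manipulation among those that preserve stability in $O(kn^2+k^3n)$ time, and the resulting profile is coalition-proof. Without the stability requirement, the problem is NP-hard. The main question left open is whether the search can be done in $O(n^3)$ time for all coalitions, which would match the test and the conditional lower bound. We have also treated only the one-to-one model.

\clearpage
\appendix
\section*{APPENDIX}

\section{Omitted Proofs in Section~\ref{sec:pre}}\label{app:pre}

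\subsection{Proof of Lemma~\ref{lem:cycle}}

In this proof, women compare men by their reported lists.

(1) Each man who moves goes to a woman of whom he is a suitor, so he is strictly better off. Suppose $(m,v)$ blocks $\mu^Z$. Then $v\succ_m\mu^Z(m)\succeq_m\mu(m)$, so $m\in\delta_\mu(v)$. But $\mu^Z(v)$ is either $\mu(v)$ or her highest suitor in $\mu$. In both cases she ranks him at least as high as $m$, a contradiction.

(2) If there is a cycle, then by (1) the matching $\mu$ is not the best stable matching for the men, so $\mu\ne\GS(Q)$. Otherwise $H_Q(\mu)$ is a tree rooted at $s$. Let $\mu'=\GS(Q)$ and suppose $\mu'\ne\mu$. Choose $v$ closest to $s$ with $\mu'(v)\ne\mu(v)$. Every man weakly prefers $\mu'$ to $\mu$, so $\mu'(v)\in\delta_\mu(v)$. Hence the parent of $v$ is a woman $u$, and $m=\mu(u)=\mu'(u)$ is the highest suitor of $v$ in $\mu$. As $m\ne\mu'(v)$, she ranks $m$ above $\mu'(v)$. Also $v\succ_m u=\mu'(m)$. Thus $(m,v)$ blocks $\mu'$ under $Q$, a contradiction.\qed

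\subsection{Proof of Lemma~\ref{lem:char}}

If $\mu=\GS(Q)$, then by Lemma~\ref{lem:cycle} the subgraph $H_Q(\mu)$ is a spanning tree of $G(\mu)$ rooted at $s$.

Conversely, suppose every woman is reachable, and find a spanning tree $F$ rooted at $s$ in $O(n^2)$ time. If $w\in L$ has a parent $u\ne s$ in $F$, then $\mu(u)$ is one of her suitors, so she ranks him below $\mu(w)$ by stability. Move him to the position directly after $\mu(w)$. The resulting profile $Q$ is inconspicuous and satisfies (2).

By (2), the condition $\nu\ge\mu$ has the same meaning under $P$ and under $Q$, and any such $\nu$ has the same blocking pairs under both profiles. In particular, $\mu$ is stable under $Q$. Since $H_Q(\mu)=F$, Lemma~\ref{lem:cycle} gives (1). Finally, every matching stable under $Q$ is at least as good as $\GS(Q)=\mu$ for every woman. This gives (3).\qed

\subsection{Proof of Lemma~\ref{lem:chain}}

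Run the Gale-Shapley algorithm to obtain $\lambda_w^0$. Once the run has produced $\lambda_w^t$, let $w$ reject $p_w^t$ and, from then on, every man she ranks below him. Resume the proposals until all men are held or some man has been rejected by all women. Let $S^+=\{\nu\in S:\nu(w)\succ_w p_w^t\}$.

For $\nu\in S^+$, no man is ever rejected by his $\nu$-partner up to the end of this stage. Otherwise consider the first such event, in which $v$ rejects $\nu(v)$. It is not one of the rejections we imposed on $w$, since those concern men at or below $p_w^t$. So $v$ has a proposal from some $m\succ_v\nu(v)$. This man has not been rejected by $\nu(m)$, so $v\succ_m\nu(m)$, and $(m,v)$ blocks $\nu$.

Hence, if some man is rejected by all women, then $S^+$ is empty and $t=T_w$. Otherwise every woman holds a man better than all those she has rejected, so the resulting matching is stable and lies in $S^+$. Every man weakly prefers it to each member of $S^+$, so it is $\lambda_w^{t+1}$.

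At the end of a completed stage, the suitors of $v$ are exactly the men she has rejected. We maintain the best of them in constant time per rejection. There are at most $n^2$ proposals over all stages, and each of the at most $n$ stages is recorded in $O(n)$ time.\qed

\section{Omitted Proofs in Section~\ref{sec:pareto}}\label{app:pareto}

\subsection{Proof of Lemma~\ref{lem:inherit}}

(1) We have $\delta_\mu(v)\subseteq\delta_\nu(v)$. Moreover, if $\mu(v)\ne\nu(v)$, then the man $\mu(v)$ is strictly worse off in $\nu$, so $\mu(v)\in\delta_\nu(v)$.

If $u=s$, then $\delta_\nu(v)$ is empty, and both conclusions follow. Otherwise $m=\mu(u)=\nu(u)$ is a suitor of $v$ in both matchings, which settles the case $v\in L$. If $v\in N$, then $m$ is her favorite in $\delta_\nu(v)$ and hence also in $\delta_\mu(v)$. So $(u,v)$ is an edge of $G(\mu)$. Stability of $\mu$ gives $\mu(v)\succ_v m=\beta_\nu(v)$. Therefore $\mu(v)\notin\delta_\nu(v)$, and $\mu(v)=\nu(v)$.

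(2) Apply (1) to the edges of $\pi$ in order. At each interior vertex the matchings agree, by hypothesis if she is in $L$ and by (1) if she is in $N$.\qed

\subsection{Proof of Lemma~\ref{lem:order}}

The stable matching $\mu\wedge\nu$ is at most $\mu$ and agrees with $\mu$ on $L$. Every woman is reachable from $s$ in $G(\mu)$. Lemma~\ref{lem:inherit}(2), applied to $\mu\wedge\nu\le\mu$, shows that the two matchings also agree on $N$. Hence $\mu=\mu\wedge\nu\le\nu$.\qed

\subsection{Proof of Lemma~\ref{lem:local}}

Let $Q$ be a canonical profile for $\mu$. Since $\nu\in S$ and $\nu\ge\mu$, the matching $\nu$ is stable under $Q$. Suppose some woman is not reachable from $s$ in $G(\nu)$. Starting from her, follow the edges of $H_Q(\nu)$ backwards. All vertices met are unreachable, so we arrive at a cycle $Z$ that does not contain $w$.

By Lemma~\ref{lem:cycle}, $\nu^Z$ is stable under $Q$. By Lemma~\ref{lem:char}(3), $\nu^Z\in S$ and $\nu^Z\ge\mu$. Also $\nu^Z(w)=\nu(w)\succeq_w p_w^t$, so $\nu^Z\ge\lambda_w^t$ by~\eqref{eq:least}. Therefore $\nu^Z\ge\mu\vee\lambda_w^t=\nu$, and every man weakly prefers $\nu$ to $\nu^Z$. This is false for the men who moved. So every woman is reachable, and $\nu\in S_L$ by Lemma~\ref{lem:char}.\qed

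\subsection{Proof of Lemma~\ref{lem:progress}}

Let $\pi$ be the path, and let $\nu(w)=p_w^t$. By~\eqref{eq:least}, $\nu_t=\mu\vee\lambda_w^t$ satisfies $\mu\le\nu_t\le\nu$. By Lemma~\ref{lem:inherit}(2), $\mu$ and $\nu$ agree on the interior of $\pi$, so $\nu_t$ agrees with both there. The same lemma, applied to $\nu_t\le\nu$, shows that $\pi$ is a path in $G(\nu_t)$. Thus $t$ is safe, and $\Adv(\mu,w)\ge\lambda_w^t$.\qed

\subsection{Proof of Lemma~\ref{lem:time}}

\paragraph{Preprocessing.} Build rank tables, so that any comparison takes constant time. For $w\in L$, $v\in W$ and $m\in M\cup\{\bot\}$, store
\begin{align*}
\alpha_w(v,m)&=\max\{t:\lambda_w^t(v)\preceq_v m\},\\
\gamma_w(v,m)&=\max\{t:\beta_{\lambda_w^t}(v)\preceq_v m\},
\end{align*}
where the maximum of the empty set is $-1$. Both $\lambda_w^t(v)$ and $\beta_{\lambda_w^t}(v)$ weakly improve with $t$. For fixed $w$ and $v$, one scan of the list of $v$ therefore fills in all entries in $O(n)$ time. With Lemma~\ref{lem:chain}, the total is $O(kn^2)$.

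\paragraph{Thresholds.} Let $\nu_t=\mu\vee\lambda_w^t$. By the description of the join and by~\eqref{eq:union},
\begin{align*}
\nu_t(u)=\mu(u)&\iff t\le\alpha_w(u,\mu(u)),\\
\beta_{\nu_t}(v)=\beta_\mu(v)&\iff t\le\gamma_w(v,\beta_\mu(v)).
\end{align*}
Say that $(u,v)$ \emph{survives} level $t$ if it is an edge of $G(\nu_t)$ and either $u=s$ or $\nu_t(u)=\mu(u)$. A level is safe exactly when the edges surviving it contain a path from $s$ to $w$. By Lemma~\ref{lem:inherit}(1), only edges of $G(\mu)$ can survive. By the definition of the graph and the two equivalences above, an edge $(u,v)$ of $G(\mu)$ survives level $t$ if and only if $t\le\tau(u,v)$, where
\[
\tau(u,v)=\begin{cases}
\gamma_w(v,\bot)&\text{if }u=s,\\
\alpha_w(u,\mu(u))&\text{if }u\ne s,\ v\in L,\\
\min\{\alpha_w(u,\mu(u)),\,\gamma_w(v,\beta_\mu(v))\}&\text{if }u\ne s,\ v\in N.
\end{cases}
\]

\paragraph{The advance.} The edge into each $v\in N$ is read from $\beta_\mu(v)$, and the edges into each $v\in L$ are found by testing all $n$ men. So $G(\mu)$ and its thresholds are built in $O(kn)$ time.

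The thresholds are integers in $[0,n-1]$. Bucket-sort the edges by threshold and insert them in decreasing order, maintaining the set of vertices reachable from $s$. Each edge is examined when it is inserted, and at most once more, when its tail becomes reachable. This takes $O(kn)$ time. The threshold at which $w$ first becomes reachable is the largest safe level $t^*$. Finally, $\nu_{t^*}$ and $\beta_{\nu_{t^*}}$ are obtained with two comparisons per woman.\qed

\section{Omitted Proofs in Section~\ref{sec:triangle}}\label{app:triangle}

\subsection{Proof of Theorem~\ref{thm:triangle}}

For each $v\in V$, create women $a_v,b_v,c_v,d_v$. For each woman $y$, create a man $m(y)$. The manipulators are all the $b_v$ and all the $c_v$. The lists begin as follows. A set is listed in any order, and the rest of each list is arbitrary.
\[
\begin{array}{ll@{\qquad}ll}
m(a_v):&\{b_u:uv\in E\},\ a_v & a_v:&m(a_v)\\
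m(b_v):&\{c_u:uv\in E\},\ b_v & b_v:&m(b_v)\\
m(c_v):&c_v,\ \{a_u:uv\notin E\},\ d_v & c_v:&m(d_v),\ m(c_v)\\
m(d_v):&d_v,\ c_v & d_v:&m(c_v),\ m(d_v)
\end{array}
\]
For $U\subseteq V$, let $\mu_U$ match each woman $y$ with $m(y)$, except that $c_v$ and $d_v$ exchange partners for $v\in U$. Every $\mu_U$ is stable. Indeed, the only women without their first choice are $c_v$ and $d_v$ for $v\notin U$, and the one man each of them prefers has his own first choice.

The graph $G(\mu_U)$ has the following edges:
\begin{enumerate}
\item $(a_u,b_v)$ and $(b_u,c_v)$ for $uv\in E$;
\item $(c_v,d_v)$ and $(d_v,c_v)$ for $v\in U$, and $(s,d_v)$ for $v\notin U$;
\item one edge into each $a_u$, which comes from $s$ if $u$ is adjacent to every vertex of $U$, and from some $d_v$ with $v\in U$ otherwise.
\end{enumerate}
There is no edge from $s$ to any $b_v$ or $c_v$, because $\Gamma$ has no isolated vertex.

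The graph $G(\mu_\emptyset)$ is acyclic, so $\mu_\emptyset=\GS(P)$ by Lemma~\ref{lem:cycle}. Every stable matching is at least $\mu_\emptyset$, and the women's lists then force it to be some $\mu_U$.

Suppose $\mu_U\in S_L$ with $U\ne\emptyset$. Take a shortest path from $s$ to the set $\{c_v,d_v:v\in U\}$. For $v\notin U$, the women $c_v$ and $d_v$ have no outgoing edges. The path must therefore be $s,a_x,b_y,c_v$ with $v\in U$. Its three edges give $xv\in E$, $xy\in E$ and $yv\in E$, so $\Gamma$ has a triangle. Thus $S_L=\{\mu_\emptyset\}$ if $\Gamma$ has none.

Conversely, let $x,y,v$ form a triangle. Then $s,a_x,b_y,c_v$ is a path in $G(\mu_{\{v\}})$, and $\mu_{\{v\}}=\mu_\emptyset\vee\lambda^1_{c_v}$. By Lemma~\ref{lem:local}, $\mu_{\{v\}}\in S_L$. This matching dominates $\mu_\emptyset$.\qed

\section{Omitted Proofs in Section~\ref{sec:unstable}}\label{app:hard}

\subsection{Proof of Theorem~\ref{thm:hard}}

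Fix a rule for choosing which free man proposes next. A \emph{play} is a run of the algorithm in which a manipulator who holds one man and receives a proposal from another may keep either of them. All other women decide truthfully.

\begin{lemma}\label{lem:play}
The outcomes of plays are exactly the matchings in $A_L$.
\end{lemma}

\begin{proof}
Every profile determines a play. Conversely, given a play, let each manipulator list her final partner first, then the men she rejected from the latest to the earliest, and then everyone else. In each of her decisions, the man she kept was rejected later or never, so he is listed higher. The algorithm run on these lists therefore reproduces the play.
\end{proof}

We reduce from {\sc 3-SAT}. Let $\phi$ have variables $x_1,\dots,x_r$ and clauses $\ell_j^1\vee\ell_j^2\vee\ell_j^3$ for $1\le j\le q$. We may assume that the all-true assignment does not satisfy $\phi$, since this can be checked in advance.

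\paragraph{The instance.} A \emph{gadget} contains the following women:
\begin{itemize}
\item manipulators $y_i$ for $1\le i\le r$, and $c_j,d_j$ for $1\le j\le q$;
\item non-manipulators $g_1,\dots,g_{r+q+1}$, and a non-manipulator $[\ell]$ for each of the $2r$ literals $\ell$.
\end{itemize}
For each such woman $v$ it contains a man $m(v)$, her \emph{resident}. We call $m(g_{r+q+1})$ the \emph{finisher} of the gadget.

The instance consists of two disjoint gadgets $A$ and $B$, two more men $e^A$ and $e^B$, a manipulator $w^*$ and a non-manipulator $z$. For $\sigma\in\{A,B\}$, the men's lists begin as follows, with all gadget women taken from gadget $\sigma$.
\[
\begin{array}{lll}
e^\sigma:&w^*,\ g_1,\ z\\
m(g_i):&g_i,\ y_i,\ [\neg x_i],\ z&(1\le i\le r)\\
m(y_i):&y_i,\ [x_i],\ z\\
m([\ell]):&[\ell],\ g_{i+1},\ z&(\ell\in\{x_i,\neg x_i\})\\
m(g_{r+j}):&g_{r+j},\ c_j,\ [\ell_j^1],\ g_{r+j+1},\ z&(1\le j\le q)\\
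m(c_j):&c_j,\ d_j,\ [\ell_j^2],\ g_{r+j+1},\ z\\
m(d_j):&d_j,\ [\ell_j^3],\ g_{r+j+1},\ z\\
m(g_{r+q+1}):&g_{r+q+1},\ w^*,\ z
\end{array}
\]
Every gadget woman ranks her resident last. The woman $[x_i]$ ranks $m(y_i)$ first, and $[\neg x_i]$ ranks $m(g_i)$ first. The list of $w^*$ begins with the two finishers, then $e^A$, then $e^B$. All remaining positions are filled arbitrarily.

\paragraph{The plays.} Let the residents propose first, so that each is held by his first choice. Next $e^A$ and $e^B$ propose to $w^*$, who rejects one of them. From then on exactly one man is free, and the play ends as soon as someone proposes to $z$.

When $w^*$ rejects $e^\sigma$, he proposes to $g_1$ and starts a \emph{pass} through gadget $\sigma$. The pass moves through stages $1,2,\dots$, and stage $h$ begins when $g_h$ gives up her resident for a new proposer.

In stage $i\le r$, the man $m(g_i)$ proposes to $y_i$. If she accepts him, then $m(y_i)$ displaces the resident of $[x_i]$, and we declare $x_i$ true. If she rejects him, he displaces the resident of $[\neg x_i]$, and we declare $x_i$ false. The displaced resident proposes to $g_{i+1}$ and starts the next stage. After $r$ stages, the women of the true literals hold their first choices, and the women of the false literals hold their residents.

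In stage $r+j$, the man $m(g_{r+j})$ proposes to $c_j$. If she rejects him, he goes to $[\ell_j^1]$. Otherwise $m(c_j)$ proposes to $d_j$. If $d_j$ rejects him, he goes to $[\ell_j^2]$, and if she accepts him, $m(d_j)$ goes to $[\ell_j^3]$. Thus $c_j$ and $d_j$ can select any literal $\ell$ of the clause. There are two cases.
\begin{itemize}
\item If $\ell$ is true, then $[\ell]$ rejects the proposer. He goes to $g_{r+j+1}$ and starts the next stage.
\item If $\ell\in\{x_i,\neg x_i\}$ is false, then $[\ell]$ accepts him. Her resident proposes to $g_{i+1}$, who holds the resident of the opposite literal. Whichever of these two is rejected goes to $z$, and the play ends. We say that the pass \emph{fails}.
\end{itemize}

If all $q$ selected literals are true, the finisher proposes to $w^*$, and the pass \emph{succeeds}. If $w^*$ rejects the finisher, he goes to $z$. If she accepts him after the first pass, she releases the other man among $e^A,e^B$, who starts a pass through the other gadget. If that pass succeeds too, she rejects one of the two finishers, and he goes to $z$.

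This description has three consequences. A pass is determined by the decisions of the manipulators in its own gadget, and it leaves the other gadget unchanged. Each of these manipulators receives at most one proposal besides that of her resident. Finally, a successful pass is possible if and only if $\phi$ is satisfiable.

\begin{claim}\label{cl:sat}
If $\phi$ is satisfiable, every $\mu\in A_L$ that does not match $w^*$ with a finisher is dominated by a member of $A_L$.
\end{claim}

\begin{proof}
Consider a play with outcome $\mu$. Once $w^*$ accepts a finisher, only the other finisher can propose to her. So she never accepts one in this play, and exactly one pass takes place. Say it goes through gadget $\sigma$, and let $\sigma'$ be the other gadget. In $\mu$, the manipulators of $\sigma'$ are matched with their residents, whom they rank last.

Define a new play. First $w^*$ rejects $e^{\sigma'}$, and the manipulators of $\sigma'$ make their pass succeed. Then $w^*$ accepts the finisher and rejects $e^\sigma$. The manipulators of $\sigma$ repeat their decisions from the original play. They obtain the same partners as in $\mu$, the manipulators of $\sigma'$ are no worse off, and $w^*$ is strictly better off. The outcome lies in $A_L$ by Lemma~\ref{lem:play}.
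\end{proof}

\begin{claim}\label{cl:unsat}
If $\phi$ is unsatisfiable, then no matching in $A_L$ matches $w^*$ with a finisher, and none dominates $\GS(P)$.
\end{claim}

\begin{proof}
Every play has a single pass, which fails, so $w^*$ ends with $e^A$ or $e^B$. In the truthful play she keeps $e^A$, and each manipulator of gadget $B$ accepts every proposal she receives. Take any other play, and consider the first decision at which it differs from the truthful one. Either $w^*$ rejects $e^A$ and ends with $e^B$, or a manipulator of gadget $B$ rejects a man with whom she would have ended and keeps her resident. In both cases a manipulator is strictly worse off than in $\GS(P)$.
\end{proof}

In the truthful play, the first pass declares all variables true, so it fails by our assumption on $\phi$. Hence $\GS(P)$ does not match $w^*$ with a finisher. By Claims~\ref{cl:sat} and~\ref{cl:unsat}, some member of $A_L$ dominates $\GS(P)$ if and only if $\phi$ is satisfiable. The problem is in NP, since a dominating profile is a certificate. This proves the first statement.

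For the second, take any $A_L$-Pareto-optimal profile and compute its induced matching. By the same two claims, it matches $w^*$ with a finisher if and only if $\phi$ is satisfiable. A polynomial algorithm for finding such a profile would therefore decide {\sc 3-SAT}.\qed

\end{document}
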